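# Equilateral trees in products of Cantor sets: a short proof under the Newhouse condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDonald and Taylor showed that a product of two sufficiently thick Cantor sets contains every countable tree with all edges of one length $t$, for an interval of values of $t$. Their proof rests on the Hunt–Kan–Yorke intersection theorem. We give a short proof directly from the definition of thickness. It needs only the Newhouse condition $\tau(K_1)\tau(K_2)>1$, which answers a question of McDonald and Taylor. It also determines the admissible lengths $t$ exactly. The inclusion in their theorem turns out to hold apart from finitely many degenerate lengths, at which it can fail.

## 1. Introduction

A *Cantor set* $K\subset\mathbb R$ is a nonempty compact, perfect, nowhere dense set. Its *gaps* are the components of $\mathbb R\setminus K$, including the two of infinite length. The *bridge* at an endpoint of a bounded gap $G$ runs from that endpoint, away from $G$, to the nearest gap of length at least $|G|$. The *thickness* $\tau(K)$ is the infimum of the ratios $|\text{bridge}|/|G|$. We use only the immediate consequence that

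$$
\operatorname{dist}(G,G')\ \ge\ \tau(K)\min(|G|,|G'|) \tag{1}
$$

for distinct gaps $G,G'$ that are not both unbounded.

Throughout, $K_1,K_2$ are Cantor sets with thicknesses $\tau_1\ge\tau_2>0$, and $E=K_1\times K_2$. The ordering loses nothing, since we may swap the coordinates.

For $t>0$, let $G_t(E)$ be the graph on $E$ whose edges are the pairs at distance $t$. For a tree $T$, let $\Delta'_T(E)$ be the set of $t$ such that $G_t(E)$ has a subgraph isomorphic to $T$. Let $\Delta(A)$ be the set of distances between distinct points of $A$.

### Previous results

Under the Newhouse condition $\tau_1\tau_2>1$, Simon and Taylor [ST] proved that the pinned distance sets of $E$ have nonempty interior. McDonald and Taylor [MT1] extended this to the set of edge-length vectors of a finite tree, and asked whether all the edge lengths can be made equal.

The best previous result that I know of is [MT2, Theorem 2.7]. It assumes the Hunt–Kan–Yorke condition

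$$
\tau_1>\frac{\tau_2^2+3\tau_2+1}{\tau_2^2},\qquad \tau_2>\frac{(2\tau_1+1)^2}{\tau_1^3}, \tag{HKY}
$$

which forces $\tau_1\tau_2>5$. Let $\widetilde K_j\subset K_j$ be Cantor sets that omit $\min K_j$ and $\max K_j$ and have $\tau(\widetilde K_j)\ge\tau_j$. The theorem asserts that, for every countable tree $T$,

$$
\Delta(\widetilde K_1\times\widetilde K_2)\subset\Delta'_T(E), \tag{2}
$$

and in particular that $\Delta'_T(E)$ has nonempty interior.

The proof in [MT2] uses the theorem of Hunt, Kan and Yorke [HKY] to find uncountably many points of $E$ on a circle. Under the Newhouse condition alone, two interleaved Cantor sets may meet in a single point [W]. Whether that condition suffices for trees is left open in [MT2, Remark 2.9].

### What is new

Put $d=\operatorname{diam}K_1$ and

$$
U=\{t>0:\ 0<t^2-s^2<d^2\ \text{ for some } s\in K_2-K_2\}.
$$

**Theorem.** *Suppose that $\tau_1\tau_2>1$, and let $t>0$.*

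*(a) If $t\in U$, then $G_t(E)$ contains every countable tree.*

*(b) If $t\notin U$, then every vertex of $G_t(E)$ has degree at most $4$.*

**Corollary.** *Suppose that $\tau_1\tau_2>1$. Let $T$ be a countable tree, and let $\widetilde K_j\subset K_j$ be arbitrary sets that omit $\min K_j$ and $\max K_j$.*

*(i) $\Delta'_T(E)$ contains the interval $(0,d)$ and all but finitely many elements of $\Delta(E)$.*

*(ii) If $x,y\in\widetilde K_1\times\widetilde K_2$ and $x_1\neq y_1$, then $|x-y|\in\Delta'_T(E)$.*

*(iii) If $\tau_2>1$, then $(0,\operatorname{diam}E)\subset\Delta'_T(E)$, so (2) holds without exception.*

The restriction $x_1\ne y_1$ in (ii) cannot be dropped, even under (HKY): Section 5 gives a counterexample to (2) as literally stated. By part (b), part (a) proves the conclusion of McDonald and Taylor, that $G_t(E)$ contains every countable tree, **for every $t$ for which that conclusion is true**.

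For example, let $C_\alpha$ be the middle-$\alpha$ Cantor set with $\alpha<1/3$. Then $C_\alpha\times C_\alpha$ contains every countable tree with every edge length in $(0,\sqrt2)$. Condition (HKY) would require $\alpha<3-2\sqrt2$.

### The idea

We never prove that a prescribed circle meets $E$ more than once. Instead we let the tree move. We split $E$ into two dense sets, the *corners* and the *good points*. If one vertex of a finite tree is moved slightly, the others can follow while staying at good points. To add a leaf, we put it on top of an old vertex and then move it to a corner. It now differs from every other vertex, because they are good and it is not.

This removes the Hunt–Kan–Yorke theorem, the Simon–Taylor theorem, $\varepsilon$-thickness, and the lemmas on the thickness of subsets and smooth images. The proof quotes no result on Cantor set intersections, not even Newhouse's gap lemma [N].

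Two ingredients have precedents. Lemma 1 adapts the narrowest-strip argument of Jiang [J, §2.1], here with closed strips and weights. Lemmas 3 and 4 refine the "pin wiggling" and leaf removal of [MT1] by keeping track of good points. In spirit, the argument is also related to Kraft's theorem that small intersections of thick Cantor sets are rare among translates [K].

## 2. Covering an arc by strips

A *strip* is a closed set of the form $\overline G\times\mathbb R$, with $G$ a gap of $K_1$, or $\mathbb R\times\overline H$, with $H$ a gap of $K_2$. We call these *vertical* and *horizontal* respectively. The interiors of the strips have union $\mathbb R^2\setminus E$. Distinct parallel strips are disjoint, because Cantor sets have no isolated points.

Given $\lambda>0$, assign the *weight* $\lambda|G|$ to a vertical strip and $|H|$ to a horizontal strip. For $0<c\le\infty$, only finitely many strips have weight at least $c$. Their union $F_c$ is therefore closed.

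An *arc* is the graph of a continuous, strictly monotone function on a compact interval. It is *short* if its projection to the $j$-th axis has length less than $\operatorname{diam}K_j$, for $j=1,2$.

**Lemma 1.** *Let $\gamma$ be a short arc with both ends in $F_c$, all of whose chords have absolute slope in $(\lambda/\tau_1,\ \lambda\tau_2)$. If finitely many strips cover $\gamma$, then $\gamma\subset F_c$.*

*Proof.* Cover $\gamma$ by all the strips of weight at least $c$, together with as few further strips as possible. Suppose that further strips are needed. Let $L$ be one of least weight, say $w$.

The points of $\gamma$ lying in no other strip of the cover form a nonempty, relatively open subset of $\gamma$ that omits both ends. Let $p,q$ be the ends of one of its components. Both lie in $L$. Each also lies in another strip of the cover, necessarily perpendicular to $L$.

These two perpendicular strips are distinct, since by monotonicity a strip containing $p$ and $q$ contains the subarc between them. Their weights are at least $w$. Their gaps are not both unbounded, since $\gamma$ is short. So (1) gives

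$$
\begin{aligned}
&|p_1-q_1|\le w/\lambda, &&|p_2-q_2|\ge\tau_2w &&\text{if $L$ is vertical},\\
&|p_1-q_1|\ge\tau_1w/\lambda, &&|p_2-q_2|\le w &&\text{if $L$ is horizontal}.
\end{aligned}
$$

In either case the chord $pq$ violates the slope hypothesis. ∎

As a first application we recover a classical consequence of the gap lemma:

$$
\tau(K)>1\quad\Longrightarrow\quad K-K=[-\operatorname{diam}K,\ \operatorname{diam}K]. \tag{3}
$$

Indeed, normalize $K$ to have convex hull $[0,1]$, and let $0<r<1$. Apply Lemma 1 to $K\times K$, with $\lambda=1$ and $c=\infty$. Here $F_\infty$ is the complement of the open unit square. The segment from $(0,r)$ to $(1-r,1)$ has its ends in $F_\infty$ but is not contained in it. So no finite family of strips covers the segment. By compactness, the interiors of all the strips do not cover it either. Hence it meets $K\times K$, and $\pm r\in K-K$. The values $0,\pm1$ are clear.

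Call $x\in E$ a **corner** if $x_1$ and $x_2$ are both left endpoints of gaps, or both right endpoints of gaps, of $K_1$ and $K_2$ respectively. Call the other points of $E$ **good**.

*Both classes are dense in $E$.* Left endpoints are dense in a Cantor set, since it is perfect and has a gap between any two of its points. Points that are not gap endpoints are also dense, since every nonempty relatively open subset is uncountable.

**Lemma 2.** *Let $\gamma$ be a decreasing arc.*

*(a) If $\gamma$ contains no good point, then finitely many strips cover $\gamma$.*

*(b) If $\gamma$ contains a good point other than its ends, then no finite family of strips covers $\gamma$.*

*Proof.* A point $x\in\gamma\cap E$ lies in at most one strip of each direction, and only on its boundary. Such a strip covers the nearby part of $\gamma$ on one side of $x$, and misses $\gamma$ on the other side.

A vertical strip covers the right side if $x_1$ is the left endpoint of its gap, and the left side otherwise. For a horizontal strip and $x_2$ the sides are reversed, since $\gamma$ decreases. Thus the strips through $x$ cover both sides exactly when $x$ is a corner.

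In (a), every point of $\gamma$ is a corner or lies outside $E$. It therefore has a neighbourhood in $\gamma$ covered by at most two strips, and compactness finishes the proof.

In (b), take any finite family of strips. Those that do not contain the good point miss a neighbourhood of it, and those that do contain it miss one of its sides. ∎

## 3. Moving a finite tree

From now on assume $\tau_1\tau_2>1$, and fix $t>0$. Say that $x,y\in\mathbb R^2$ are **joined** if

$$
|x-y|=t\qquad\text{and}\qquad (x_1-y_1)(x_2-y_2)>0.
$$

This relation is symmetric. The points joined to $y$ form two open quarter circles, both of negative slope.

**Lemma 3.** *Let $x$ be a good point joined to $y\in\mathbb R^2$, and let $\varepsilon>0$. Then every $y'$ sufficiently close to $y$ is joined to a good point within $\varepsilon$ of $x$.*

*Proof.* Let $-m<0$ be the slope at $x$ of the quarter circle about $y$ through $x$. Since $\tau_1\tau_2>1$, we can choose $\lambda$ with $\lambda/\tau_1<m<\lambda\tau_2$.

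On this quarter circle take a short arc $\gamma$ with $x$ strictly between its ends. Make it so small that its diameter is less than $\varepsilon/2$ and its chords satisfy the slope hypothesis of Lemma 1. Since $K_1$ is nowhere dense, we may choose both ends outside $E$.

For small enough $c>0$, both ends lie in the interior of $F_c$. By Lemma 2(b), some point of $\gamma$ lies outside the closed set $F_c$. These two properties persist for the translate $\gamma'=\gamma+(y'-y)$ when $y'$ is close to $y$.

By Lemma 1, no finite family of strips covers $\gamma'$. By Lemma 2(a), $\gamma'$ contains a good point. This point is joined to $y'$, and it is within $\varepsilon$ of $x$ if $|y'-y|<\varepsilon/2$. ∎

A **drawing** of a tree is a map from its vertices to $E$ that sends adjacent vertices to joined points. It need not be injective.

**Lemma 4.** *Let $f$ be a drawing of a finite tree, and let $v$ be a vertex. Suppose that $f(u)$ is good for all $u\ne v$, and let $\varepsilon>0$. For every $z\in E$ sufficiently close to $f(v)$, there is a drawing $g$ such that $g(v)=z$, the point $g(u)$ is good for all $u\ne v$, and $\max|g-f|<\varepsilon$.*

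*Proof.* Induct on the number of vertices. The case of one vertex is trivial. Otherwise choose a leaf $a\ne v$, with neighbour $b$. By Lemma 3 there is $\delta\in(0,\varepsilon)$ such that every point within $\delta$ of $f(b)$ is joined to a good point within $\varepsilon$ of $f(a)$. Apply the inductive hypothesis, with $\delta$ in place of $\varepsilon$, to the tree with $a$ removed. Then take $g(a)$ to be such a good point joined to $g(b)$. ∎

## 4. Proof of the Theorem and the Corollary

**Proof of part (a).** Let $t\in U$, and let $T$ be a countable tree. Enlarging $T$ if necessary, assume that it is infinite. Write it as the union of finite trees $T_1\subset T_2\subset\cdots$, where $T_1$ is an edge and $T_{n+1}$ is $T_n$ with one leaf added. To do this, enumerate the vertices and attach the path to each in turn.

We construct injective drawings $f_n$ of $T_n$ whose values are all good.

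*The first edge.* The inequalities defining $U$ are strict, and the points that are not gap endpoints are dense in $K_2$. So there are two such points $b<b'$ with

$$
0<t^2-(b'-b)^2<d^2.
$$

Since $\tau_1\ge\tau_2$ and $\tau_1\tau_2>1$, we have $\tau_1>1$. By (3) there are $a<a'$ in $K_1$ with $(a'-a)^2=t^2-(b'-b)^2$. The points $(a,b)$ and $(a',b')$ are good and joined. They define $f_1$.

*Adding a leaf.* Suppose that $T_{n+1}$ is obtained by attaching a leaf $v$ to a vertex $u$. Choose a neighbour $w$ of $u$ in $T_n$. Extend $f_n$ to a drawing of $T_{n+1}$ by placing $v$ at $f_n(w)$. Now apply Lemma 4 twice, using the density of the corners and then of the good points.

1. Move $v$ to a nearby corner. The other vertices stay at good points, and they remain distinct if the move is small. None of them coincides with $v$, because $v$ is at a corner. So the drawing is now injective.
2. Move $v$ to a nearby good point. If this move is small enough, the drawing remains injective. All its values are now good.

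Call the result $f_{n+1}$. On $T_n$ it can be made as close to $f_n$ as we please.

*The limit.* Let $\delta_n>0$ be the least distance between the images of two distinct vertices under $f_n$. At each step arrange that

$$
|f_{n+1}-f_n|\le 2^{-n-2}\min(\delta_1,\dots,\delta_n)\quad\text{on }T_n.
$$

Then $f=\lim f_n$ exists at every vertex of $T$. It takes values in the closed set $E$, and it sends adjacent vertices to points at distance $t$. On $T_n$ we have $|f-f_n|\le\delta_n/4$. So $f$ is injective on every $T_n$, and hence on $T$. ∎

**Proof of part (b).** If $x,y\in E$ and $0<|x_1-y_1|<d$, then $|x-y|\in U$: take $s=x_2-y_2$. So if $t\notin U$, every neighbour $y$ of $x$ in $G_t(E)$ has $|x_1-y_1|\in\{0,d\}$. This leaves at most two values of $y_1\in K_1$, and at most two values of $y_2$ for each. ∎

**Proof of the Corollary.** By the Theorem, $U\subset\Delta'_T(E)$.

(i) The set $U$ is the union of the intervals $\bigl(|s|,\sqrt{s^2+d^2}\bigr)$ over $s\in K_2-K_2$. Taking $s=0$ gives $(0,d)$. These intervals lie in a bounded set, and their lengths have a positive lower bound. So $U$ has finitely many components, and $\overline U\setminus U$ is finite. Every distance $|x-y|$ in $E$ lies in the closure of the interval with $s=x_2-y_2$. Hence $\Delta(E)\setminus U$ is finite.

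(ii) Here $0<|x_1-y_1|<d$, so $|x-y|\in U$.

(iii) By (3), $K_2-K_2=[-\operatorname{diam}K_2,\operatorname{diam}K_2]$. Hence $U=(0,\operatorname{diam}E)$, which contains $\Delta(\widetilde K_1\times\widetilde K_2)$. ∎

## 5. Exceptional lengths occur

Let $C\subset[0,1]$ be the middle-third Cantor set, and put

$$
K_2=C+\{0,4,8,12\},\qquad \widetilde K_2=C+\{4,8\}.
$$

Both sets have thickness $1/3$, attained at the gaps of length $3$. Let $K_1=C_{1/41}\subset[0,1]$. Let $\widetilde K_1$ be its part in one of the two inner intervals at the second stage of its construction. Both of these sets have thickness $20$.

Condition (HKY) reads $20>19$ and $1/3>1681/8000$. So all the hypotheses of [MT2, Theorem 2.7] hold. For $a\in\widetilde K_1$, the points $(a,5)$ and $(a,8)$ show that $3\in\Delta(\widetilde K_1\times\widetilde K_2)$.

The set $E$ consists of four translates of $K_1\times C$, each of diameter $\sqrt2$. Points in different translates have second coordinates differing by at least $3$. Hence $|x-y|=3$ forces $x_1=y_1$, with $\{x_2,y_2\}$ equal to $\{1,4\}$, $\{5,8\}$ or $\{9,12\}$. Thus $G_3(E)$ does not even contain a path with two edges, and (2) fails at $t=3$.

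The discrepancy arises because [MT2, Lemma 3.4] requires two points with no common coordinate, and this is not checked for the first edge of the tree. The assertion of [MT2] that $\Delta'_T(E)$ has nonempty interior is unaffected.
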